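\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\ubeta}{\ub_\beta}
\newcommand{\db}{\mathrm{d}_\beta(1)}
\newcommand{\E}{\mathrm{E}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\vp}{\varphi}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\title{Critical exponent of infinite words coding beta-integers for an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical exponent and the ultimate critical exponent of the word $\ubeta$ coding $\beta$-integers for every non-integer base $\beta>1$. They are the supremum and the limit of one explicit sequence, and the limit has a closed form. For non-simple Parry numbers, this removes all hypotheses from a theorem of Balkov\'a, Klouda and Pelantov\'a, whose formula has to be completed by a second term. For simple Parry numbers, it extends the binary, ternary and confluent formulas of Dvo\v{r}\'akov\'a and Moravcov\'a to the whole class. As an application, we find the least repetitive simple and non-simple Parry words over alphabets of all sizes.
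\end{abstract}

\section{Introduction}

The subject of this paper is the infinite word $\ubeta$ which records the gaps in the set of nonnegative $\beta$-integers. It is fixed by a substitution read off from the R\'enyi expansion of unity $\db=t_1t_2\cdots$, and its alphabet is finite exactly when $\beta$ is a Parry number. We compute its critical exponent $\E(\ubeta)$ and its ultimate (or asymptotic) critical exponent $\E^*(\ubeta)$ with no restriction on $\beta$.

The question comes from the use of $\beta$-integers as models of quasicrystals~\cite{BFGK}, since repetitions in a potential influence the spectrum of the associated Schr\"odinger operator~\cite{Damanik}. Critical exponents are known for the Fibonacci word~\cite{MP} and for all Sturmian words~\cite{CL,DL}. For fixed points of substitutions, there are general methods based on maximal powers~\cite{Krieger} or on bispecial factors and return words~\cite{Klouda,DDP}. They treat one substitution at a time.

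Two papers are closest to ours. Balkov\'a, Klouda and Pelantov\'a, having settled the quadratic case in~\cite{BKP09}, found in~\cite{BKP} both exponents for non-simple Parry numbers with $t_1\ge4$, and for those with $t_1=3$ which satisfy a non-divisibility condition. They showed that their formula can fail for $t_1=2$, and they did not consider $t_1=1$. For simple Parry numbers, Dvo\v{r}\'akov\'a and Moravcov\'a~\cite{DM} recently gave an algorithm, formulas for both exponents in the binary and confluent cases, a formula for $\E^*$ in the ternary case, and the repetition thresholds of these three classes. The ternary word with $\db=101$ had been treated by Shallit~\cite{Shallit}.

Theorem~\ref{main} below covers all simple Parry, non-simple Parry and non-Parry bases. We keep from~\cite{BKP,Klouda} the idea of generating bispecial factors from short initial ones. However, we follow a bispecial factor together with two of its occurrences, much as Krieger~\cite{Krieger} follows maximal powers, and we ask only which such pairs can ever produce a square. Very few can, and no description of return words is needed. We then deduce that there are square-free Parry words over $k$ letters if and only if $k\ge5$. We also show that the two repetition thresholds of simple Parry words, which coincide over two and three letters~\cite{DM}, differ over six or more.

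Section~\ref{prelim} fixes the notation. Section~\ref{powers} reduces the problem to initial pairs of occurrences, and Section~\ref{bispecial} describes how they grow under the substitution. The main theorem is stated in Section~\ref{statement} and proved in Sections~\ref{proofsec} and~\ref{ultimate}. Section~\ref{thresholds} deals with repetition thresholds.

\section{Preliminaries}\label{prelim}

\subsection{Combinatorics on words}

We write $|w|$ for the length of a word $w$, $\epsilon$ for the empty word, and $\N=\{0,1,\dots\}$. A \emph{power} of $w\neq\epsilon$ is a prefix of $w^\omega=www\cdots$, and $|w|$ is then a \emph{period} of this prefix. A \emph{border} of $w$ is a proper prefix, possibly empty, which is also a suffix. The least period of $w$ equals $|w|$ minus the length of its longest border.

The \emph{index} $\mathrm{ind}(w)$ of a nonempty factor $w$ of an infinite word $\ub$ is the supremum of $|v|/|w|$ over the factors $v$ of $\ub$ that are powers of $w$. The \emph{critical exponent} and the \emph{ultimate critical exponent} are
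\[
\E(\ub)=\sup_w \mathrm{ind}(w),\qquad
\E^*(\ub)=\limsup_{n\to\infty}\ \sup_{|w|=n}\mathrm{ind}(w).
\]

\subsection{$\beta$-integers}

Throughout, $\beta>1$ is not an integer (for integer bases the word $\ubeta$ is constant). Put
\[
\Delta_0=1,\qquad t_{k+1}=\lfloor\beta\Delta_k\rfloor,\qquad \Delta_{k+1}=\beta\Delta_k-t_{k+1}.
\]
Then $\db=t_1t_2\cdots$ is the R\'enyi expansion of unity~\cite{Renyi}, and $\Delta_k=\sum_{i\ge1}t_{k+i}\beta^{-i}$. A sequence of nonnegative integers other than $10^\omega$ is such an expansion exactly when it is lexicographically larger than all its proper shifts. This is the \emph{Parry condition}~\cite{Parry}. In particular, $t_i\le t_1$ for all $i$. There are three cases.
\begin{itemize}
\item $\beta$ is a \emph{simple Parry number} if $\db=t_1\cdots t_m0^\omega$ with $t_m\ne0$. Here $m\ge2$, and we put $\A=\{0,\dots,m-1\}$.
\item $\beta$ is a \emph{non-simple Parry number} if $\db=t_1\cdots t_m(t_{m+1}\cdots t_{m+p})^\omega$ with a nonzero periodic part. We take $m,p\ge1$ minimal, so that $t_m\ne t_{m+p}$, and put $\A=\{0,\dots,m+p-1\}$.
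\item Otherwise $\beta$ is \emph{non-Parry}, and $\A=\N$.
\end{itemize}
We call the expansion \emph{finite} in the first case and \emph{infinite} in the other two. The numbers $\Delta_a$, $a\in\A$, are positive and distinct, and they are the gaps between consecutive $\beta$-integers~\cite{Thurston}.

We put $a\oplus n=a+n$, except that $a\oplus n=m+((a+n-m)\bmod p)$ when $\beta$ is a non-simple Parry number and $a+n\ge m+p$. The word $\ub=\ubeta=u_0u_1\cdots$ is the fixed point $\lim\vp^n(0)$ of the substitution~\cite{Fabre}
\[
\vp(a)=0^{t_{a+1}}(a\oplus1),\quad\text{except that }\vp(m-1)=0^{t_m}\text{ if $\beta$ is simple.}
\]
We call the words $\vp(u_i)$ in $\ub=\vp(u_0)\vp(u_1)\cdots$ \emph{blocks}. A nonzero letter occurs only at the end of a block.

The word $\ub$ is not eventually periodic. Indeed, for non-Parry $\beta$ it contains infinitely many letters. For Parry $\beta$, its vector of letter frequencies is an eigenvector of an integer matrix for the irrational eigenvalue $\beta$.

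We write $\ell_n(w)=|\vp^n(w)|$ and $U_n=\ell_n(0)$. By induction,
\begin{equation}\label{lengths}
\ell_n(a)=1+\sum_{i=1}^n t_{a+i}U_{n-i},
\end{equation}
where the term $1$ is omitted if $\beta$ is simple and $a+n\ge m$.

We use the renewal theorem~\cite[Chapter XIII]{Feller} in the following form. Let $f_i,g_n\ge0$, $f_1>0$, $\sum f_i=1$, $\sum if_i<\infty$ and $\sum g_n<\infty$. Then the solution of $y_n=g_n+\sum_{i=1}^nf_iy_{n-i}$ tends to $\sum g_n/\sum if_i$. Taking $f_i=t_i\beta^{-i}$ and $y_n=U_n\beta^{-n}$, and then using dominated convergence in~\eqref{lengths}, we get a constant $C>0$ such that
\begin{equation}\label{limits}
\ell_n(a)\sim C\Delta_a\beta^n\qquad\text{for every }a\in\A.
\end{equation}

\section{Maximal powers and bispecial factors}\label{powers}

Put $u_{-1}=\#$, a new symbol which we regard as nonzero.

\begin{dfn}
A \emph{match} is a triple $\mu=(i,j,v)$ with $0\le i<j$ such that $avc$ occurs at position $i-1$ and $bvd$ occurs at position $j-1$, for some symbols $a\ne b$ and $c\ne d$. With $w=u_i\cdots u_{j-1}$, its \emph{period} and \emph{exponent} are
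\[
\per(\mu)=|w|,\qquad e(\mu)=1+|v|/|w|.
\]
\end{dfn}

Whenever a match is fixed, $a,b,c,d,v,w$ have this meaning. Note that $b$ is the last letter of $w$, and that $v$ is a bispecial factor if $i>0$.

The word $wv$ is a power of $w$ whose occurrence at $i$ cannot be prolonged on either side with the same period. Since $\ub$ is not eventually periodic, every occurrence of a power extends to one of this kind. Hence
\begin{equation}\label{Ematches}
\E(\ub)=\sup_\mu e(\mu),\qquad \E^*(\ub)=\limsup_{\per(\mu)\to\infty}e(\mu).
\end{equation}

For $0\le i<j$, let $[i,j]$ be the match obtained from the occurrences of $\epsilon$ at $i$ and $j$ by extending them in both directions as long as they agree. Put $\Phi(i)=|\vp(u_0\cdots u_{i-1})|$. If $u_i=u_j$, then $[\Phi(i),\Phi(j)]=[\Phi(i+1),\Phi(j+1)]$. Therefore
\[
f[i,j]=[\Phi(i),\Phi(j)]
\]
is a well-defined map on matches. It is the $f$-image of~\cite{BKP} with the positions remembered. Clearly $\per(f^n\mu)=\ell_n(w)$.

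\begin{dfn}
A match is \emph{initial} if $v=0^s$ for some $s\ge0$ and $0\in\{a,b\}$.
\end{dfn}

\begin{lem}\label{descent}
Every match equals $f^n\mu$ for some initial match $\mu$ and some $n\in\N$.
\end{lem}

\begin{proof}
If $(i,j,v)$ is not initial, there is $k$ with $0\le k\le|v|$ such that $u_{i+k-1}$ and $u_{j+k-1}$ are both nonzero. Then $i+k=\Phi(i')$ and $j+k=\Phi(j')$ for some $i'<j'$, so $(i,j,v)=f[i',j']$. Write $[i',j']=(i_0,j_0,v_0)$. Since $|\vp(u_0)|\ge2$, we have
\[
j_0+|v_0|<\Phi(j_0+|v_0|)\le j+|v|.
\]
The lemma follows by induction on $j+|v|$.
\end{proof}

\section{Bispecial factors in $\ubeta$}\label{bispecial}

We now measure how much a match gains on each side under $f^n$.

\begin{lem}\label{step}
Let $c,d\in\A$ and $\Delta_c<\Delta_d$.
\begin{itemize}
\item[(i)] We have $t_{c+1}\le t_{d+1}$. Unless $\beta$ is simple and $c=m-1$, we have $\vp(c)=0^{t_{c+1}}c'$ and $\vp(d)$ begins with $0^{t_{c+1}}d'$, where $\Delta_{c'}<\Delta_{d'}$. Here $c'=c\oplus1$, while $d'=d\oplus1$ if $t_{c+1}=t_{d+1}$ and $d'=0$ otherwise.
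\item[(ii)] $\ell_n(c)\le\ell_n(d)$ for all $n$. In particular, $\ell_n(a)\le U_n$ for every letter $a$.
\item[(iii)] If $\db$ is infinite, then $\vp^n(c)$ and $\vp^n(d)$ agree in their first $\ell_n(c)-1$ letters and differ in the next one.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from $t_{c+1}+\Delta_{c+1}<t_{d+1}+\Delta_{d+1}$ and $\Delta_{c+1},\Delta_{d+1}\in[0,1)$. Parts (ii) and (iii) follow from (i) by induction on $n$. In the case excluded in (i), $\vp(c)$ is a prefix of $\vp(d)$, so (ii) holds there too.
\end{proof}

\subsection{Infinite expansions}

Lemma~\ref{step}(iii) and the descriptions of left extensions in Lemmas~\ref{zlemma} and~\ref{left} go back to~\cite{KP,BKP}. We include proofs since~\cite{BKP} assumes $t_1\ge2$.

Let $\beta$ be a non-simple Parry number. Put $t=\min\{t_m,t_{m+p}\}$ and let $\nu\in\{m,m+p\}$ be the index with $t_\nu=t$. As $t<t_1$, we have $\nu\ge2$. Define
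\[
z=\min\{i\ge1\mid t_{\nu-i}\ne0\},\qquad
\kappa=\begin{cases}1&\text{if }p\mid z,\\0&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{Zdef}
Z_n=0\quad(n<m),\qquad Z_n=\ell_{n-m}(0^tm)+\kappa Z_{n-m}\quad(n\ge m).
\end{equation}
Thus $Z_n$ is the length of the word $z^{(n)}$ of~\cite{BKP}. Let $\PP$ be the set of nonzero letters divisible by $p$. For non-Parry $\beta$ we put $\PP=\emptyset$ and $Z_n=0$.

\begin{lem}\label{zlemma}
Let $\beta$ be a non-simple Parry number. Every block $\vp(\nu-1)=0^tm$ is preceded by the letter $z$. Moreover, if $\nu=m+p$ and $\kappa=1$, then $t\ge1$ and $t_1\ge2$.
\end{lem}

\begin{proof}
Let $\mathbf x$ be the fixed point of $\psi(k)=0^{t_{k+1}}(k+1)$ over the alphabet $\N$. The coding $k\mapsto0\oplus k$ maps $\mathbf x$ to $\ub$, block by block.

We claim that for $k\ge1$ each block $\psi(k)$ is preceded by $z_k=\min\{i\ge1\mid t_{k+1-i}\ne0\}$. If $t_k\ne0$, then $k$ is always preceded by $0$, so $\psi(k)$ is preceded by $1$. If $t_k=0$, then $k\ge2$ and $k=\psi(k-1)$ is preceded by $z_{k-1}$ by induction. So $\psi(k)$ is preceded by $z_{k-1}+1=z_k$.

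If $\nu=m$, the only $k$ coded by $\nu-1$ is $m-1$, and $z_k=z<m$. If $\nu=m+p$, then $k=m+jp-1$ with $j\ge1$. When one of $t_{m+1},\dots,t_{m+p-1}$ is nonzero, $z_k=z<p$ for all $j$, and $\kappa=0$. Otherwise $t_m>t_{m+p}\ge1$ and $z_k=z=p$ for all $j$. In all cases the coding fixes $z$.
\end{proof}

\begin{lem}\label{left}
Let $\db$ be infinite. Let $x,y$ be prefixes of $\ub$ such that $x$ ends with $0$ and $y$ does not. The longest common suffix of $\vp^n(x)$ and $\vp^n(y)$ has length $Z_n$ if $y$ ends with a letter of $\PP$, and is empty otherwise.
\end{lem}

\begin{proof}
We may assume that $y$ is nonempty, with last letter $g\neq0$. The two images end with $0\oplus n$ and $g\oplus n$. These letters are equal only if $g\in\PP$ and $n\ge m$.

In that case $\vp^{m-1}(x)$ ends with $m-1$ and $\vp^{m-1}(y)$ ends with $m+p-1$. By Lemma~\ref{zlemma}, one of the prefixes $\vp^m(x),\vp^m(y)$ of $\ub$ ends with $00^tm$ and the other with $z0^tm$. Erase $0^tm$ from both and use induction, with $n-m$ in place of $n$. This gives the recurrence~\eqref{Zdef}.
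\end{proof}

Lemmas~\ref{step} and~\ref{left} give the exponents of all matches.

\begin{cor}\label{formula}
Let $\db$ be infinite and let $\mu$ be an initial match with $v=0^s$. Then $s\le t_1$ and
\[
e(f^n\mu)=1+\frac{\lambda+sU_n+\min\{\ell_n(c),\ell_n(d)\}-1}{\ell_n(w)},
\]
where $\lambda=Z_n$ if $a$ or $b$ belongs to $\PP$, and $\lambda=0$ otherwise.
\end{cor}

The next lemma says that the gain on the left hardly ever exceeds the image of one letter.

\begin{lem}\label{Zbound}
Let $g\in\PP$ and $n\ge m$. Then either $Z_n\le\ell_n(g)$, or
\[
t_1\ge2,\qquad Z_n\le\ell_n(g)+Z_{n-m}\qquad\text{and}\qquad \ell_n(g)\ge U_{n-m}.
\]
\end{lem}

\begin{proof}
The word $\vp^m(g)$ ends with $0^{t_{m+p}}m$, so $\ell_n(g)\ge\ell_{n-m}(0^{t_{m+p}}m)$. If $\kappa=0$, this gives the first alternative. If $\kappa=1$ and $\nu=m+p$, it gives the second one, by Lemma~\ref{zlemma}.

If $\kappa=1$ and $\nu=m$, then $t_{m+p}\ge t+1$, and we prove $Z_n\le\ell_n(g)$ by induction. It is trivial for $n<m$. For $n\ge m$, the inequality $Z_{n-m}\le\ell_{n-m}(g)\le U_{n-m}$ yields $Z_n\le\ell_{n-m}(0^{t+1}m)\le\ell_n(g)$.
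\end{proof}

\subsection{Finite expansions}

Let now $\beta$ be a simple Parry number. We first collect some elementary facts.

\begin{lem}\label{zeros}\
\begin{itemize}
\item[(i)] Every occurrence of a letter $k\ge1$ ends a factor $\vp^k(u_i)$ with $u_i=0$ in the factorization $\ub=\vp^k(u_0)\vp^k(u_1)\cdots$.
\item[(ii)] The letter $m-1$ is always followed by $0$.
\item[(iii)] If $0^kd$ is a factor and $d\ge2$, then $k\le t_d$. The largest $k$ such that $0^k1$ is a factor is $t_1+t_m$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows by induction, since $k$ occurs only at the end of a block $\vp(k-1)$.

The first letter of $\vp(a)$ is $0$ or $a+1$, and it is $0$ for $a\in\{0,m-1\}$. So $\vp^{m-1}(a)$ begins with $0$ for every letter $a$, and (ii) follows from (i).

The only block ending with $0$ is $\vp(m-1)=0^{t_m}$. By (ii), it is always followed by the block $0^{t_1}1$. This gives (iii).
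\end{proof}

Take two suffixes of $\ub$ beginning with letters $c,d$ such that $\Delta_c<\Delta_d$. Their images under $\vp$ are again suffixes of $\ub$. We write $(c,d)\xrightarrow{r}(c',d')$ if the longest common prefix of these images is $0^r$ and it is followed by $c'$ and $d'$, in some order, with $\Delta_{c'}<\Delta_{d'}$. We have
\begin{equation}\label{moves}
\begin{aligned}
(c,d)&\xrightarrow{t_{c+1}}(c+1,d+1)&&\text{if }c<m-1,\ t_{c+1}=t_{d+1},\\
(c,d)&\xrightarrow{t_{c+1}}(c+1,0)&&\text{if }c<m-1,\ t_{c+1}<t_{d+1},\\
(m-1,d)&\xrightarrow{t_{d+1}}(d+1,0).
\end{aligned}
\end{equation}
The first two rules are Lemma~\ref{step}(i). The third holds because one image begins with $0^{t_m+t_1}$, by Lemma~\ref{zeros}(ii), and the other with $0^{t_{d+1}}(d+1)$.

Consequently, the length of the longest common prefix of the images under $\vp^n$ depends only on $c$ and $d$. We denote it by $R_n(c,d)=R_n(d,c)$. It satisfies
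\[
R_0(c,d)=0,\qquad R_{n+1}(c,d)=rU_n+R_n(c',d').
\]
Images of distinct letters end with distinct letters, so a match gains nothing on the left. Thus every match $\mu$ satisfies
\begin{equation}\label{formulaS}
e(f^n\mu)=1+\frac{\ell_n(v)+R_n(c,d)}{\ell_n(w)}.
\end{equation}

\begin{lem}\label{Rbound}
If $\Delta_c<\Delta_d$, then $\ell_n(c)-1\le R_n(c,d)\le\ell_n(c)+\ell_n(d)-2$.
\end{lem}

\begin{proof}
Both inequalities hold for $n=0$. They follow for all $n$ because each rule in~\eqref{moves} satisfies
\[
\ell_{n+1}(c)\le rU_n+\ell_n(c'),\qquad rU_n+\ell_n(c')+\ell_n(d')\le\ell_{n+1}(c)+\ell_{n+1}(d).
\]
For the second rule we use $t_{d+1}\ge1$, and for the third one $t_{d+1}\ge t_m\ge1$.
\end{proof}

\begin{lem}\label{Rvalue}
Let $q$ be the least period of $T=t_1\cdots t_{m-1}$, and let $r_0r_1r_2\cdots=(t_1\cdots t_q)^\omega$. Then $R_n(1,0)=\sum_{i=1}^nr_iU_{n-i}$.
\end{lem}

\begin{proof}
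We have to show that the path of~\eqref{moves} starting at $(1,0)$ has the labels $r_1r_2\cdots$.

Let $1\le c\le j\le m-1$. The path from $(c,0)$ reads $t_{c+1}\cdots t_j$ and reaches a pair $(j,d)$. We claim that $d$ is the length of the longest suffix of $t_{c+1}\cdots t_j$ which is a prefix of $T$. This is true for $j=c$, and the first rule clearly preserves it. Suppose that the second rule applies, so $t_{j+1}<t_{d+1}$, and that $t_1\cdots t_{k+1}$ is a suffix of $t_{c+1}\cdots t_{j+1}$ for some $k\ge0$. Then $t_1\cdots t_k$ is a suffix of $t_1\cdots t_d$, and the Parry condition gives $t_{d+1}\le t_{k+1}=t_{j+1}$. This contradiction proves the claim.

For $c=1$, the claim shows that the longest border of $t_1\cdots t_j$ either grows by one letter or becomes empty when $j$ increases by one. So the least period either stays the same or becomes the length of the whole word. Hence $P=t_1\cdots t_q$ has no nonempty border.

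Write $T=P^lP'$ with $|P'|<q$. Put $k_1=m-1-q$ and $k_2=|P'|$. Then $k_1$ is the length of the longest border of $T$. Also, $P'$ is the longest border of $T$ shorter than $q$, because a longer one would begin with a nonempty border of $P$.

By the claim, the path from $(1,0)$ reads $t_2\cdots t_{m-1}$ and reaches $(m-1,k_1)$. From a pair $(m-1,k)$ it passes to $(k+1,0)$, and after reading $t_{k+1}\cdots t_{m-1}$ in total it reaches $(m-1,k')$. Here $k'$ is the largest length of a border of $T$ not exceeding $m-2-k$. For $k=k_1$ this is $k_2$, and for $k=k_2$ it is $k_1$. The labels are therefore
\[
t_2\cdots t_{m-1}\,(t_{k_1+1}\cdots t_{m-1}\,t_{k_2+1}\cdots t_{m-1})^\omega .
\]
Since $k_1\equiv k_2\equiv m-1\pmod q$, this word equals $r_1r_2\cdots$.
\end{proof}

\section{Main theorem}\label{statement}

For a non-simple Parry number, put
\[
\HH=\{0\oplus kp\mid k\ge1,\ t_{kp}\ne0\}.
\]
This is the set of letters $g\in\PP$ such that $0g$ is a factor of $\ub$. If $\HH\ne\emptyset$, let $h\in\HH$ be the letter with the least $\Delta_h$. For non-Parry $\beta$ we put $\HH=\emptyset$. For an infinite expansion define
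\[
A_n=t_1+\frac{Z_n+\ell_n(1)-1}{U_n}=\frac{U_{n+1}+Z_n-1}{U_n},\qquad
B_n=\begin{cases}2+\dfrac{Z_n-1}{\ell_n(h)}&\text{if }\HH\ne\emptyset,\\[2mm]2&\text{if }\HH=\emptyset.\end{cases}
\]

\begin{thm}\label{main}
Let $\beta>1$ be a real number which is not an integer.
\begin{itemize}
\item[(i)] Let $\beta$ be a non-simple Parry number and let $\zeta=(t+\Delta_m)/(\beta^m-\kappa)$. Then
\[
\E(\ubeta)=\sup_{n\in\N}\max\{A_n,B_n\},\qquad
\E^*(\ubeta)=\begin{cases}\max\{\beta+\zeta,\ 2+\zeta/\Delta_h\}&\text{if }\HH\ne\emptyset,\\ \max\{\beta+\zeta,\ 2\}&\text{if }\HH=\emptyset.\end{cases}
\]
\item[(ii)] Let $\beta$ be a simple Parry number, let $q$ be the least period of $t_1\cdots t_{m-1}$, and let $r_0r_1\cdots=(t_1\cdots t_q)^\omega$. Put $C_n=t_m+\frac1{U_n}\sum_{i=0}^nr_iU_{n-i}$. Then
\[
\E(\ubeta)=\sup_{n\in\N}C_n,\qquad
\E^*(\ubeta)=t_m+\frac{t_1\beta^q+t_2\beta^{q-1}+\dots+t_q\beta}{\beta^q-1}.
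\]
\item[(iii)] Let $\beta$ be non-Parry. Then
\[
\E(\ubeta)=\max\Bigl\{2,\ \sup_{n\in\N}\frac{U_{n+1}-1}{U_n}\Bigr\},\qquad \E^*(\ubeta)=\max\{2,\beta\}.
\]
\end{itemize}
\end{thm}

The numbers $\sup A_n$ and $\beta+\zeta$ are the values found in~\cite{BKP} for $t_1\ge4$, and for $t_1=3$ with $\kappa=0$. Particular cases of the repetitions measured by $B_n$ appear there among the bispecial factors of type~(II).

\begin{exa}
For $\db=1(10)^\omega$ we have $h=2$ and $\zeta=\Delta_2$. So $\E^*(\ubeta)=3$, whereas $\beta+\zeta=2.24\ldots$. For $\db=22(01)^\omega$ we get $B_4=3+\frac1{11}$, an index observed in~\cite{BKP}.
\end{exa}

\begin{exa}
The confluent case $t_1=\dots=t_{m-1}$, treated in~\cite{DM}, is the case $q=1$ of~(ii). It gives $\E^*(\ubeta)=t_1+t_m+t_1/(\beta-1)$. For $\db=101$ we have $q=2$ and $\E^*(\ubeta)=2+1/(\beta^2-1)=2.871\ldots$, in agreement with~\cite{Shallit}.
\end{exa}

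\section{Proof of the main theorem}\label{proofsec}

Put $X_n=\max\{A_n,B_n\}$ if $\db$ is infinite, and $X_n=C_n$ if it is finite. In this section we prove that $\E(\ub)=\sup X_n$. The upper bounds come with an additional estimate
\begin{equation}\label{far}
e(\eta)\le2+K\beta^n/\per(\eta)
\end{equation}
for a match $\eta$, where $K$ depends only on $\beta$. It will be used in Section~\ref{ultimate}.

\subsection{Infinite expansions}

\begin{pro}\label{lowerN}
Let $\db$ be infinite. For every $n$ there is a match of period $U_n$ and exponent $A_n$. If $\HH\ne\emptyset$, there is also one of period $\ell_n(h)$ and exponent $B_n$. In any case $\E^*(\ub)\ge2$.
\end{pro}

\begin{proof}
By Lemma~\ref{step}(iii), $\vp^k(1)$ without its last letter is a prefix of $\ub$. So for all large $k$, the factor $\vp^k(01)$ contains $g0^{t_1}1$ with $g=0\oplus k$. If $\beta$ is a Parry number, take $k$ divisible by $p$, so that $g\in\PP$. This factor gives an initial match with $w=0$, $v=0^{t_1-1}$ and $(a,b,c,d)=(g,0,0,1)$. By Corollary~\ref{formula}, its image under $f^n$ has exponent $A_n$.

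Moreover, the factor $\vp^n(g0)$ begins with a power of $\vp^n(g)$ of length $2\ell_n(g)-1$. Hence $\E^*(\ub)\ge2$.

Let now $h=0\oplus k$ with $p\mid k$ and $t_k\ne0$, so that $\vp^k(0)$ ends with $0h$. We claim that $0h0$ is a factor. If $t_1\ge2$, it occurs in $\vp^k(00)$. If $t_1=1$, then $p\ge2$, since $\db$ cannot end with $1^\omega$. So $k\ge2$, and~\eqref{lengths} gives $\ell_k(1)\ge2$. Thus $\vp^k(1)$ begins with $0$, and $0h0$ occurs in $\vp^k(01)$.

The factor $0h0$ gives an initial match with $w=h$, $v=\epsilon$ and $(a,b,c,d)=(0,h,h,0)$. Its image under $f^n$ has exponent $B_n$.
\end{proof}

\begin{pro}\label{upperN}
Let $\db$ be infinite and let $\eta$ be a match with $e(\eta)\ge2$. Then there is $n$ satisfying~\eqref{far} such that either $e(\eta)\le A_n$, or $\HH\ne\emptyset$ and $e(\eta)\le B_n$.
\end{pro}

\begin{proof}
By Lemma~\ref{descent}, $\eta=f^N\mu$ with $\mu$ initial. We use the notation of Corollary~\ref{formula} for $\mu$ and $N$. We shall take $n=N$ or $n=N-m$. The numerator in that corollary is at most $Z_N+(t_1+1)U_N=O(\beta^N)$, so~\eqref{far} holds for both choices.

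Suppose first that $w=0^k$. Then $c=0$ and $d\ne0$. The factor $wvd=0^{k+s}d$ is a suffix of a block, so $\ell_N(0^{k+s}d)\le U_{N+1}$ by Lemma~\ref{step}(ii). Therefore
\[
e(\eta)=\frac{\lambda+\ell_N(0^{k+s}d)-1}{kU_N}\le A_N .
\]

Suppose now that $w$ contains a nonzero letter. Since $w$ and $0^sc$ occur at the same position, $w=0^scy$ for some word $y$. Corollary~\ref{formula} gives
\begin{equation}\label{key}
2\le e(\eta)\le2+\frac{\lambda-\ell_N(y)-1}{\ell_N(w)}.
\end{equation}
So $\lambda>\ell_N(y)$. In particular, $\lambda=Z_N$, $N\ge m$ and $\{a,b\}=\{0,g\}$ with $g\in\PP$.

If $y=\epsilon$, then $b=c\ne0$, so $a=0$ and $b=g$. The factor $aw=0^{s+1}g$ shows that $g\in\HH$. Hence $\ell_N(w)\ge\ell_N(g)\ge\ell_N(h)$, and~\eqref{key} gives $e(\eta)\le B_N$.

If $y\ne\epsilon$, then $y$ ends with $b\in\{0,g\}$, so $\ell_N(g)\le\ell_N(y)<Z_N$. Thus the second alternative of Lemma~\ref{Zbound} holds, and~\eqref{key} gives
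\[
e(\eta)\le2+\frac{Z_{N-m}-1}{U_{N-m}}\le A_{N-m}.\qedhere
\]
\end{proof}

\subsection{Finite expansions}

By Lemmas~\ref{Rvalue} and~\ref{Rbound},
\begin{equation}\label{Cn}
C_n=t_1+t_m+\frac{R_n(1,0)}{U_n}\ \ge\ t_1+1+\frac{\ell_n(1)-1}{U_n}=1+\frac{U_{n+1}-1}{U_n}.
\end{equation}

\begin{pro}\label{simple}
Let $\beta$ be a simple Parry number. For every $n$ there is a match of period $U_n$ and exponent $C_n$. Conversely, for every match $\eta$ with $e(\eta)\ge2$ there is $n$ satisfying~\eqref{far} such that $e(\eta)\le C_n$.
\end{pro}

\begin{proof}
By Lemma~\ref{zeros}(iii), there is a match with $w=0$, $v=0^{t_1+t_m-1}$, $c=0$ and $d=1$. By~\eqref{formulaS}, its image under $f^n$ has exponent $C_n$.

For the converse, write $\eta=f^N\mu$ with $\mu$ initial and $v=0^s$.

Suppose first that $w=0^k$. Then $c=0$, $d\ne0$, the word $0^{k+s}d$ is a factor, and
\[
e(\eta)=\frac{(k+s)U_N+R_N(d,0)}{kU_N}.
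\]
If $d=1$, then $k+s\le t_1+t_m$, so $e(\eta)\le C_N$. If $d\ge2$, then by Lemmas~\ref{zeros} and~\ref{Rbound} the numerator is at most
\[
t_dU_N+\ell_N(d)+U_N-2=\ell_{N+1}(d-1)+U_N-2\le U_{N+1}+U_N-2.
\]
So $e(\eta)\le C_N$ by~\eqref{Cn}. In both cases the numerator is $O(\beta^N)$, and~\eqref{far} holds with $n=N$.

Suppose now that $w$ contains a nonzero letter. Then $|v|<|w|$, that is, $e(\mu)<2$. We replace $\mu$ by the last of the matches $\mu,f\mu,\dots,f^N\mu$ whose exponent is less than $2$, and we change the notation accordingly. The match $\mu$ need no longer be initial, but now
\[
\eta=f^N\mu,\qquad N\ge1,\qquad e(\mu)<2\le e(f\mu).
\]
From $e(\mu)<2$ we get $w=vcy$ for some word $y$. From $e(f\mu)\ge2$ and~\eqref{formulaS} we get $R_1(c,d)\ge|\vp(cy)|$. The common prefix measured by $R_1$ consists of zeros, hence so does $\vp(cy)$. Thus all letters of $cy$ equal $m-1$, and Lemma~\ref{zeros}(ii) forces $y=\epsilon$. We conclude that $w=v(m-1)$ and
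\begin{equation}\label{keyS}
e(\eta)=2+\frac{R_N(m-1,d)-\ell_N(m-1)}{\ell_N(w)}.
\end{equation}
The numerator is at most $\ell_N(d)-2<U_N$ by Lemma~\ref{Rbound}. So~\eqref{far} holds for every $n\ge N-1$.

If $d=0$, the numerator in~\eqref{keyS} equals $(t_1-t_m)U_{N-1}+R_{N-1}(1,0)$, and the denominator is at least $\ell_N(m-1)\ge U_{N-1}$. Since $2-t_m\le t_m$, we obtain $e(\eta)\le C_{N-1}$.

If $d\ne0$, then $1\le d\le m-2$. By Lemma~\ref{zeros}(i), the last letter of the factor $wvd=v(m-1)vd$ ends an occurrence of $\vp^d(0)$. This word does not contain $m-1$, so it is a suffix of $vd$. Its proper prefix $\vp^{d-1}(0)$ is then a factor of $v$. With $n=N+d-1$, this gives $\ell_N(w)\ge U_n$. On the other hand, $d$ occurs in $\vp^{d-1}(1)$, so $\ell_N(d)\le\ell_n(1)$. By~\eqref{keyS} and~\eqref{Cn},
\[
e(\eta)\le2+\frac{\ell_n(1)-2}{U_n}\le C_n.\qedhere
\]
\end{proof}

Since $\sup X_n\ge2$, Propositions~\ref{lowerN}--\ref{simple} and~\eqref{Ematches} prove the three formulas for $\E(\ubeta)$.

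\section{The ultimate critical exponent}\label{ultimate}

By~\eqref{limits}, \eqref{Zdef} and dominated convergence, $Z_n/U_n\to\zeta$, where we put $\zeta=0$ for non-Parry $\beta$. In the same way,
\[
A_n\to\beta+\zeta,\qquad B_n\to2+\zeta/\Delta_h\quad(\text{if }\HH\ne\emptyset),\qquad C_n\to t_m+\sum_{i\ge0}r_i\beta^{-i}.
\]
So $X=\lim X_n$ exists, $X\ge2$, and $X$ is the value claimed for $\E^*(\ub)$ in Theorem~\ref{main}.

The periods of the matches constructed in Propositions~\ref{lowerN} and~\ref{simple} tend to infinity, so $\E^*(\ub)\ge X$. For the opposite inequality we may assume $\E^*(\ub)>2$. Take matches whose periods tend to infinity and whose exponents tend to $\E^*(\ub)$. By~\eqref{far}, the indices $n$ given for them by Proposition~\ref{upperN} or~\ref{simple} tend to infinity. Hence $\E^*(\ub)\le X$, and Theorem~\ref{main} is proved.

The supremum in Theorem~\ref{main} cannot in general be replaced by the limit.

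\begin{pro}\label{conj}
Let $\beta$ be a Parry number, so that $X=\E^*(\ubeta)\in\Q(\beta)$. Suppose that some embedding $\sigma:\Q(\beta)\to\mathbb C$ satisfies $|\sigma(\beta)|>1$ and $\sigma(X)\ne X$. Then $\E(\ubeta)>\E^*(\ubeta)$ and $\E(\ubeta)$ is rational.
\end{pro}

\begin{proof}
Note that $X\neq2$. Choose among $A_n,B_n,C_n$ a sequence tending to $X$. Write it as $F_n/G_n$, where $G_n$ is the denominator $U_n$ or $\ell_n(h)$ in its definition. Let $F,G,U\in\Q(x)$ be the generating functions of $F_n,G_n,U_n$.

By~\eqref{lengths} and~\eqref{Zdef}, both $F$ and $G$ have the form $g_1U+g_2$, where $g_1,g_2$ have no poles in the open unit disc. The function $(1-\sum t_ix^i)U(x)$ has no poles there either. So the only possible pole of $F$ or $G$ in $(0,1)$ is a simple pole at $1/\beta$. By~\eqref{limits}, $G$ does have this pole, and $F/G$ takes the value $X$ there.

Applying $\sigma$, we see that $G$ has a pole at $1/\sigma(\beta)$ and that $F/G$ takes the value $\sigma(X)$ there. Thus $XG-F$ has a pole in the open unit disc, but none in $(0,1)$. By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence $\rho$ is singular at $\rho$. So $XG_n-F_n<0$ for some $n$. Hence $\sup X_n>\lim X_n$, and the supremum is attained.
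\end{proof}

\section{Repetition thresholds}\label{thresholds}

For a class $\mathcal C$ of infinite words, let $\RT(\mathcal C)$ and $\RT^*(\mathcal C)$ be the infima of $\E$ and $\E^*$ over $\mathcal C$. Let $\mathcal S_k$ and $\mathcal N_k$ be the classes of words $\ubeta$ over $k$ letters with $\beta$ a simple and a non-simple Parry number, respectively. The classes $\mathcal S_2$ and $\mathcal S_3$ were treated in~\cite{DM}.

\subsection{Simple Parry numbers}

\begin{thm}
Let $m\ge4$ and let $\gamma>1$ be the root of $x^m=x^{m-1}+1$. Then $\ub_\gamma$ minimizes both $\E$ and $\E^*$ on $\mathcal S_m$. Moreover,
\[
\RT^*(\mathcal S_m)=1+\frac1{2-\gamma},\qquad
\RT(\mathcal S_m)=2+\frac{1+o(1)}{\sqrt{2m}}\quad(m\to\infty),
\]
and $\RT(\mathcal S_m)>\RT^*(\mathcal S_m)$ for every $m\ge6$.
\end{thm}

\begin{proof}
Put $M=m-1$. We have $\mathrm d_\gamma(1)=10^{m-2}1$, so $q=M$. Since $\gamma^{-M}=\gamma-1$, Theorem~\ref{main} gives $\E^*(\ub_\gamma)=1+1/(2-\gamma)$.

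\emph{The critical exponent of $\ub_\gamma$.} Write $V_n$ for $U_n$ in base $\gamma$, with $V_n=0$ for $n<0$. Then $\E(\ub_\gamma)=2+\sup W_n/V_n$, where $W_n=\sum_{i\ge1}V_{n-iM}$. The difference $V_n-V_{n-1}-V_{n-m}$ equals $1$ for $0\le n\le M$, and $0$ otherwise. Hence
\begin{equation}\label{Vn}
V_j=j+1,\qquad V_{M+j}=M+1+\tfrac12j(j+1)\qquad(0\le j\le M).
\end{equation}
We claim that
\begin{equation}\label{Sbound}
\E(\ub_\gamma)\le2+S,\quad\text{where}\quad S=\max\Bigl\{\frac1{\sqrt{2M+4}-3/2},\ \frac{2(M+2)}{M^2+M+2}\Bigr\}<1.
\end{equation}
Put $D_n=SV_n-W_n-1$. For $0\le j<M$ and $s=j+2$ we have
\[
\frac{V_{M+j}}{W_{M+j}+1}=\frac{M+2}s+\frac{s-3}2\ge\sqrt{2M+4}-\frac32,
\]
so $D_{M+j}\ge0$. As $W_{2M-1}=M$ and $W_{2M}=M+2$, the second term in $S$ ensures that $D_{2M-1}\ge1$ and $D_{2M}\ge1$. For $n>2M$ we have $D_n=D_{n-1}+D_{n-m}-\delta_n$, where $\delta_n=1$ if $M\mid n$ and $\delta_n=0$ otherwise. If $\delta_n=1$, then $n-m\ge2M-1$. By induction, $D_n\ge1$ for all $n\ge2M-1$. Since $W_n=0$ for $n<M$, this proves~\eqref{Sbound}.

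Taking $j=\lfloor\sqrt{2M}\rfloor$ in~\eqref{Vn} gives an asymptotically matching lower bound. Thus $\E(\ub_\gamma)=2+(1+o(1))/\sqrt{2m}$.

\emph{Minimality.} Let $\ubeta\in\mathcal S_m$ with $\beta\ne\gamma$. By~\eqref{Cn}, $\E^*(\ubeta)\ge\beta+1$. In view of~\eqref{Sbound}, we may assume $t_1=1$. Let $g\ge1$ be minimal with $t_{g+1}=1$. Then $g+1<m$. By the Parry condition, any two ones in $\db$ are at distance at least $g$. So $2g\le M$ and
\begin{equation}\label{betalow}
\beta-1=\Delta_1\ge\beta^{-\lfloor M/2\rfloor}+\beta^{-M}.
\end{equation}

For $3\le M\le17$, direct evaluation shows that $(1+S)^{-\lfloor M/2\rfloor}+(1+S)^{-M}>S$. The smallest margin occurs at $M=16$, where the inequality reads $0.241\ldots>2/9$. With~\eqref{betalow} this gives $\beta-1>S$. So $\E^*(\ubeta)>\E(\ub_\gamma)$, which settles both exponents.

Let $M\ge18$. Then the maximum defining $S$ is its first term. By~\eqref{lengths}, for $1\le s\le g+1$ we have $U_{s-1}=s$ and $U_{g+s-1}=g+s(s+1)/2$. Choose $s$ with $|2g-s^2|\le s$. Then $(g/s+s/2)^2\le2g+1/4$. Since $r_g=1$, Theorem~\ref{main} gives
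\[
\E(\ubeta)-2\ge\frac{U_{s-1}}{U_{g+s-1}}\ge\frac1{\sqrt{M+1/4}+1/2}>S.
\]
The last inequality holds because $\sqrt{2M+4}-\sqrt{M+1/4}>2$ for $M\ge18$.

To compare the ultimate exponents for $M\ge18$, put $x=\gamma-1=\gamma^{-M}<1/4$. Then $\E^*(\ub_\gamma)=2+x/(1-x)$. If $\beta-1\le x/(1-x)$, then $\beta\le1+\frac32x\le\gamma^{3/2}$. Now~\eqref{betalow} gives $\beta-1\ge x^{3/4}>x/(1-x)$, a contradiction. So $\E^*(\ubeta)\ge\beta+1>\E^*(\ub_\gamma)$.

\emph{Strict inequality.} For $m\ge6$, $\gamma$ is smaller than $1.3247\ldots$, the least Pisot number~\cite{Siegel}. It is not a Salem number either, since $1/\gamma$ is not a root of $x^m-x^{m-1}-1$. So $\gamma$ has another conjugate of modulus greater than $1$, and Proposition~\ref{conj} applies to $X=1+1/(2-\gamma)$.
\end{proof}

\subsection{Non-simple Parry numbers}

\begin{thm}
For every $k\ge2$ we have $\RT(\mathcal N_k)=\RT^*(\mathcal N_k)$. The common value and a base attaining it are as follows.
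\[
\begin{array}{c|c|l}
k&\db&\text{threshold}\\\hline
2&21^\omega&(5+\sqrt5)/2=3.618\ldots\\
3&201^\omega&2+\beta/(\beta^2-1)=2.527\ldots\\
4&1(100)^\omega&1+\beta-1/\beta=2.141\ldots\\
\ge5&1(010^{k-3})^\omega&2
\end{array}
\]
The words in the last row are square-free.
\end{thm}

\begin{proof}
We use the following remark twice. If $m=1$, then $\zeta\ge(t_{p+1}+\Delta_1)/\beta=\Delta_p$. So $m=1$ and $t_p\ne0$ imply $\E^*\ge3$.

\emph{Case $k\ge5$.} For the given base, $m=1$, $p=k-1$, $t=0$, $z=p-2$ and $\HH=\emptyset$. We have $A_0=1$. For $n\ge1$,
\[
Z_n+\ell_n(1)=\ell_{n-1}(1)+\ell_{n-1}(2)\le\ell_{n-1}(01)=U_n,
\]
so $A_n<2$. By Proposition~\ref{upperN}, the word is square-free. The bound $\E^*\ge2$ holds for every base.

\emph{Case $k=2$.} If $t_1\ge4$, then $\E^*>4$. If $t_1=3$, then $\beta\ge2+\sqrt2$ and $\E^*\ge\beta+\Delta_1>3.8$. The only remaining expansion is $21^\omega$, for which $\E^*=(5+\sqrt5)/2$. Its substitution $0\mapsto001$, $1\mapsto01$ is conjugate to the square of the Fibonacci substitution. So $\E=(5+\sqrt5)/2$ by~\cite{MP}.

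\emph{Case $k=3$.} We may assume $t_1\le2$. By the remark, the candidates are $2(01)^\omega$, $221^\omega$ and $201^\omega$. The first has $\zeta=1$ and the second has $\beta>2.7$, so only the third remains.

Its substitution is $0\mapsto001$, $1\mapsto2$, $2\mapsto02$. We have $h=1$ and $B_n\to2+\theta$, where $\theta=\beta/(\beta^2-1)$. The numbers $x_n=\ell_n(1)$ start with $1,1,2$ and satisfy $x_{n+3}=3x_{n+2}-2x_{n+1}+x_n$. Solving the recurrence gives $x_n=c_0\beta^n+\mathrm{Re}(c_1\alpha^n)$ with $c_0>0$, $|c_1|=0.650\ldots$ and $|\alpha|=0.655\ldots$. So $|x_n-c_0\beta^n|\le(2/3)^{n+1}$.

Now $Z_n=x_{n-1}+x_{n-3}+\cdots$, with positive indices only. For $n\ge2$ this gives
\[
Z_n\le\theta c_0\beta^n+\tfrac45\le\theta x_n+\tfrac8{27}\theta+\tfrac45<\theta x_n+1 .
\]
Hence $B_n<2+\theta$ for all $n$. Next, $U_n\ge3x_n$ for $n\ge1$. This is immediate for $n=1,2$. For $n\ge3$ it holds because $\vp^3(0)$ and $\vp^3(1)$ have the letter counts $(9,4,3)$ and $(3,1,1)$. Together with $A_0=2$, this gives $A_n\le2+(1+\theta)/3<2+\theta$.

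\emph{Case $k=4$.} If $t_1\ge2$, then $\beta\ge2+\beta^{-3}$ and $\zeta\ge\beta^{-4}$. So $\beta>2.1$ and $\E^*\ge\beta+\beta^{-4}>2.15$. If $t_1=1$, the remark and the Parry condition leave only $11(10)^\omega$ and $1(100)^\omega$. For the first, $h=2$ and $\E^*\ge2+\beta^{-2}>2.25$.

For the second, $\HH=\emptyset$ and $Z_n=U_n-U_{n-1}$ for $n\ge1$, so $\E^*=1+\beta-1/\beta$. As $A_0=1$, it remains to show that
\[
D_n=U_{n+1}-U_{n-1}-(\beta-1/\beta)U_n\le1\qquad(n\ge1).
\]
The sequence $U_n=1,2,4,7,12,\dots$ has the characteristic polynomial $x^4-x^3-x^2-x+1$. Its roots are $\beta=1.7220\ldots$, $1/\beta$, and two conjugate numbers $\alpha,\bar\alpha$ of modulus $1$. So $D_n=c_0\beta^{-n}+\mathrm{Re}(c_1\alpha^n)$. The values $D_1,D_2,D_3$ give $c_0=1.06\ldots$ and $|c_1|=0.21\ldots$, whence $D_n<0.85$.
\end{proof}

\section{Comments}

\begin{itemize}
\item The proofs also characterize the square-free words $\ubeta$. If $\beta$ is simple, then $00$ is a factor. If $\db$ is infinite, then $\ubeta$ is square-free exactly when $\HH=\emptyset$ and $A_n<2$ for all $n$. This follows from Propositions~\ref{lowerN} and~\ref{upperN}, since $B_m\ge2$ when $\HH\neq\emptyset$. In particular, $\ubeta$ is square-free for every non-Parry $\beta<2$.

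\item As in~\cite{BKP}, the formula for $\E(\ubeta)$ is the supremum of an explicit convergent sequence. Proposition~\ref{conj} gives a sufficient condition for the supremum to exceed the limit. We do not have a criterion for $\E(\ubeta)=\E^*(\ubeta)$ in terms of the digits of $\db$ that is valid for all Parry numbers. This question is settled for quadratic non-simple Parry numbers in~\cite{BKP09} and for confluent simple Parry numbers in~\cite{DM}.
\end{itemize}

\end{document}
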